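\documentclass{article}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\alt}{~\mid~}
\newcommand{\iso}{\leftrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inl}[1]{\mathtt{inj}_l\,#1}
\newcommand{\inr}[1]{\mathtt{inj}_r\,#1}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\lett}[2]{\mathtt{let}~#1=#2~\mathtt{in}~}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\disc}{\overline{\mathbb{D}}}
\newcommand{\denot}[1]{\llbracket #1\rrbracket}
\newcommand{\base}[1]{\mathcal{B}_{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\scalprod}[2]{\langle #1|#2\rangle}
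\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\suc}{\mathtt{succ}}
\newcommand{\fresh}{\mathtt{new}}

\allowdisplaybreaks

\title{From Quantum Recursion to Effective Isometries,\\ and Back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Sabry, Valiron and Vizzotto introduced a language of symmetric
  pattern-matching with quantum control, and interpreted its
  structurally recursive programs in infinite-dimensional Hilbert
  spaces. Whether general recursion has such an interpretation has
  remained an open question.

  We remove every restriction on fixpoints and determine exactly which
  operators the terminating programs denote. Between infinite types,
  they are the isometries whose columns are finite and computable over
  a finitely generated ring. The programs that terminate in both
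  directions denote exactly the unitaries whose rows also have this
  property. These representations are exact and leave no garbage. We
  then show that the interpretation does not extend to all programs:
  when types are read as the usual $\ell^2$ spaces, no assignment of
  bounded operators respects both pattern-matching and the unfolding
  of fixpoints.
\end{abstract}

\section{Introduction}

Under quantum control, the decision to make a recursive call can be
taken in superposition. The branches of one computation then reach
different depths, return at different times and interfere. A semantics
has to explain why the outcome is still a unit vector. It should also
tell us which transformations can be programmed in this way, and what
becomes of programs that do not stop. This paper addresses these three
questions for one language.

\paragraph{Symmetric pattern-matching.}
In the language of Sabry, Valiron and Vizzotto~\cite{svv}, a program,
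or \emph{iso}, is a set of clauses whose patterns are exhaustive and
non-overlapping on both sides. The right-hand sides can be mixed by a
unitary matrix. A type $a$ is modeled by the Hilbert space $\denot a$
with the closed values of type $a$ as orthonormal basis. The main
theorem of~\cite{svv}, Theorem~5 of the extended version, states that
isos whose fixpoints are \emph{structurally recursive} denote unitary
maps. Its proof of surjectivity assumes that the syntactic inverse is
total, and this assumption cannot be left out
(Example~\ref{ex:skip} below).

\paragraph{Beyond structural recursion.}
The classical side of the language is now well understood. With
structural recursion, one can encode all primitive recursive
functions~\cite{csv}. With general recursion and non-exhaustive
patterns, one obtains all computable injections~\cite{clv}. On the
quantum side, general recursion is available in Hyrql~\cite{hyrql} and
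in quantum term rewrite systems~\cite{qtrs}. Both rely on an
undecidable orthogonality condition, and in the latter it is part of
the definition that functions are isometries. Their expressiveness
results concern circuit families and quantum polynomial time.

For denotational semantics, the obstacle is that Hilbert spaces lack
the order enrichment used to build classical
fixpoints~\cite{heunen}. Whether they can nevertheless interpret
recursion is recorded as an open question by
Lemonnier~\cite[Sec.~5.2]{thesis},~\cite[Sec.~1]{guarded}, who develops
guarded recursion as an alternative.

\paragraph{Our contribution.}
We take the language of~\cite{svv} with no condition on fixpoints, and
prove three things.
(1)~\emph{Termination is enough.} An iso that terminates on every
value denotes an isometry, even when termination is due to
cancellations between branches. It denotes a unitary if and only if
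the inverse iso converges, in a sense that includes termination
(Theorem~\ref{th:sound}). This corrects the theorem of~\cite{svv} and
extends it to arbitrary recursion schemes.
(2)~\emph{The language is complete.} Call an operator \emph{effective}
if its columns are finite and computable over a finitely generated
subring of $\Cx$. Between infinite types, terminating isos denote
exactly the effective isometries (Theorem~\ref{th:isom}). Isos that
terminate in both directions denote exactly the unitaries $U$ such
that $U$ and $U^*$ are effective (Theorem~\ref{th:unit}). For total
programs, this is a quantum counterpart of the completeness theorem
of~\cite{clv}, and it holds with exhaustive patterns.
(3)~\emph{The model stops short of the full language.} No
interpretation of all isos by bounded operators between the spaces
$\denot a$ respects clauses and unfolding (Theorem~\ref{th:nogo}).
For the standard interpretation of types, this answers the open
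question above in the negative.

We first recall the language and program its classical fragment. The
three results are then proved in the order above. The proofs do not
use the theorems of~\cite{svv}.

\section{Isos with Unrestricted Fixpoints}

\subsection{Terms and Types}

The syntax comes from~\cite{svv}. Among terms, we keep those that
arise when an iso is applied to a value.
\begin{alignat*}{3}
&\text{(Value types)}\quad & a,b &::= \one \alt a\oplus b \alt a\otimes b \alt [a]\\
&\text{(Iso types)} & T &::= a\iso b \alt (a\iso b)\to T\\
&\text{(Values)} & v,w &::= () \alt x \alt \inl v \alt \inr v \alt \tup{v_1,v_2}\\
&\text{(Products)} & p &::= () \alt x \alt \tup{p_1,p_2}\\
&\text{(Chains)} & L &::= [-] \alt \lett{p}{\omega\,p'}L\\
&\text{(Isos)} & \omega &::= \{v_1\iso e_1\mid\cdots\mid v_n\iso e_n\}
   \alt f \alt \lambda f.\omega \alt \omega_1\,\omega_2 \alt \mu f.\omega\\
&\text{(Pure terms)} & t &::= v \alt \omega\,v \alt \lett{p}{t_1}t_2
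\end{alignat*}
A \emph{term} is a finite complex linear combination of pure terms.
The construct $\mathtt{let}$ is bilinear, and $\omega\,(-)$ is linear.
Expressions carry their types and are taken up to renaming of bound
variables. Value variables $x$ are used exactly once, while iso
variables $f$ are unrestricted.

We identify $[a]$ with $\one\oplus(a\otimes[a])$ and write $[]$ and
$h:t$ for the list constructors. The set $\base a$ of closed values of
type $a$ is never empty. We call $a$ finite or infinite according to
the size of $\base a$, and we put $\denot a=\ell^2(\base a)$.

A set of clauses is called a \emph{table}. A table of type $a\iso b$
has the form
\begin{equation}\label{eq:table}
  \Big\{\ v_i\ \iso\ \sum_{j=1}^n\alpha_{ji}\,
  L_j\Big[\sum_{k=1}^n\beta_{kj}\,w_k\Big]\ \Big\}_{1\le i\le n},
\end{equation}
with null summands omitted, subject to the following conditions.
\begin{itemize}
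\item Each value in $\base a$ matches exactly one $v_i$, and each
  value in $\base b$ matches exactly one $w_k$.
\item Let $\Delta_j$ and $\Gamma_j$ be the typed variables of $v_j$
  and $w_j$. The chain $L_j$ leads from $\Delta_j$ to $\Gamma_j$,
  where a step $\mathtt{let}~p=\omega\,p'$ with $\omega:a'\iso b'$
  consumes the variables of $p':a'$ and creates those of $p:b'$.
\item The matrices $\alpha$ and $\beta$ are unitary. If
  $\alpha_{ji}\ne0$ then $\Delta_i=\Delta_j$, and if $\beta_{kj}\ne0$
  then $\Gamma_j=\Gamma_k$.
\end{itemize}
The typing rule of~\cite{svv} is the case $\beta=1$, and the canonical
form used in its proofs is the case $\alpha=1$. Allowing both makes
the syntax closed under inversion. Every table that we construct
either has $\alpha=\beta=1$ or contains no $\mathtt{let}$, so it fits
both presentations.

Abstraction and application are simply typed. The iso $\mu f.\omega$
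has type $T=(a_1\iso b_1)\to\cdots\to(a_n\iso b_n)\to(a\iso b)$, with
$n\geq0$, whenever $\omega$ has type $T$ under the assumption
$f:a\iso b$. \emph{There is no side condition.}

\subsection{Semantics}

Closed isos reduce, in head position, by the rules
\begin{align*}
  (\lambda f.\omega)\,\omega'&\to\omega[\omega'/f],\\
  \mu f.\omega&\to\lambda f_1\ldots f_n.\,
  \omega[((\mu f.\omega)f_1\ldots f_n)/f]\,f_1\ldots f_n.
\end{align*}
Our programs only need $n=0$, where the second rule is
$\mu f.\omega\to\omega[\mu f.\omega/f]$. A closed iso of type
$a\iso b$ either reaches a unique table or reduces forever. With
$\sigma$ ranging over substitutions of closed values, closed pure
terms reduce by
\begin{align*}
  \omega\,v&\to\omega'\,v &&\text{if }\omega\to\omega',\\
  \{\cdots\mid v_i\iso e_i\mid\cdots\}\ \sigma(v_i)&\to\sigma(e_i),\\
  \lett{p}{\sigma(p)}t&\to\sigma(t),\\
  \lett{p}{t_1}t_2&\to\lett{p}{t_1'}t_2&&\text{if }t_1\to t_1'.
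\end{align*}
In a linear combination, all the summands that are not values take one
step together. Summands may cancel along the way, so there are two
notions of termination. To separate them, define the \emph{tree} of a
closed pure term: the term is the root, and the children of a node are
the pure terms with non-zero coefficient in its reduct.

\begin{definition}
  A closed iso $\omega:a\iso b$ is \emph{total} if, for each
  $v\in\base a$, the term $\omega\,v$ reduces to a linear combination
  of values, written $\denot\omega v$. It is \emph{strongly total} if
  the tree of each $\omega\,v$ is finite.
\end{definition}

A strongly total iso is total, and $\denot\omega v$ is then the
weighted sum of the leaves of the tree. We prove soundness for total
isos and completeness with strongly total ones.

The \emph{inverse} of the table~\eqref{eq:table} is
\[
  \Big\{\ w_k\ \iso\ \sum_{j}\overline{\beta_{kj}}\,
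  L_j^{-1}\Big[\sum_{i}\overline{\alpha_{ji}}\,v_i\Big]\ \Big\}_{1\le k\le n},
\]
where $L^{-1}$ lists the steps of $L$ backwards, with
$\mathtt{let}~p=\omega\,p'$ replaced by
$\mathtt{let}~p'=\omega^{-1}p$. Inversion fixes iso variables,
reversing their types, and commutes with $\lambda$, $\mu$ and
application. It is an involution and it commutes with the reduction of
isos.

An iso is \emph{classical} if $\alpha=\beta=1$ in all its tables. For
a closed classical iso,
\begin{equation}\label{eq:rev}
  \omega\,v\to^*w\quad\text{implies}\quad\omega^{-1}w\to^*v.
\end{equation}
This is an induction on the length of the reduction: the inverse table
selects the same clause, and undoes its calls one at a time.

\section{Examples}

We use the identity $\id=\{x\iso x\}$ and the combinators
\begin{align*}
  \omega_2\circ\omega_1&=\{x\iso\lett{y}{\omega_1\,x}\lett{z}{\omega_2\,y}z\},\\
  \omega_1\otimes\omega_2&=\{\tup{x,y}\iso\lett{x'}{\omega_1\,x}
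     \lett{y'}{\omega_2\,y}\tup{x',y'}\},\\
  \omega_1\oplus\omega_2&=\left\{\begin{array}{l}
     \inl x\iso\lett{y}{\omega_1\,x}\inl y\\
     \inr x\iso\lett{y}{\omega_2\,x}\inr y\end{array}\right\}.
\end{align*}
The associativity, commutativity, unit and distributivity laws are
tables, which we often leave implicit. Any unitary matrix between
finite types is a table too. We write $\N$ for the type $[\one]$, with
patterns $0$ for $[]$ and $n+1$ for $():n$. The basis vectors of
$\denot\N$ are written $\ket n$, and $S$ is the shift
$\ket n\mapsto\ket{n+1}$. In programs, we freely reuse the name of a
variable that has been consumed.

\begin{example}\label{ex:skip}
  Let $\mathtt{sw}=\{0\iso1\mid1\iso0\mid n+2\iso n+2\}$ and
  \[
    \mathtt{skip}=\mu f.\left\{\begin{array}{r@{~\iso~}l}
      {[]}&[]\\
      h:t&\lett{y}{f\,t}\lett{z}{\mathtt{sw}\,y}h:z
    \end{array}\right\}:\N\iso\N.
  \]
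  This iso is structurally recursive in the sense of~\cite{svv}. It
  sends $0$ to $0$ and each $n\geq1$ to $n+1$. It misses $1$, on which
  its inverse loops. So a structurally recursive iso need not denote a
  unitary.
\end{example}

This failure of surjectivity is useful, because it provides fresh
memory in spite of exhaustivity. For any type $c$, put
\begin{align*}
  \mathtt u&=\{0\iso\inl()\mid n+1\iso\inr n\},\\
  \mathtt r&=\{\inl()\iso\inl0\mid\inr(\inl n)\iso\inl(n+1)\mid
     \inr(\inr x)\iso\inr x\},\\
  \mathtt{in}_c&=\mu f.\ \mathtt r\circ(\id\oplus f)\circ\mathtt u
     \quad:\quad\N\iso\N\oplus c.
\end{align*}
By induction, $\mathtt{in}_c\,n\to^*\inl n$. Hence the isos
\begin{align*}
  \suc&=\{\inl n\iso n+1\mid\inr()\iso0\}\circ\mathtt{in}_{\one},\\
  \fresh&=\{\inl n\iso\tup{n,0}\mid\inr\tup{n,m}\iso\tup{n,m+1}\}
     \circ\mathtt{in}_{\N\otimes\N}
\end{align*}
compute $n\mapsto n+1$ and $n\mapsto\tup{n,0}$. By~\eqref{eq:rev},
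their inverses decrement a positive number and remove a zero. We also
need the iterator
\[
  \mathtt{iter}=\lambda g.\mu f.\left\{\begin{array}{r@{~\iso~}l}
    \tup{0,x}&\tup{0,x}\\
    \tup{n+1,x}&\lett{y}{g\,x}\lett{\tup{n,z}}{f\tup{n,y}}\tup{n+1,z}
  \end{array}\right\}.
\]

These programs generate all classical computations. For
non-exhaustive patterns, this is shown in~\cite{clv}. We give a direct
proof for exhaustive ones, with Bennett's method of
uncomputation~\cite{bennett}.

\begin{lemma}\label{lem:classical}
  Let $a$ and $b$ be infinite types, and let $g:\base a\to\base b$ be
  a total computable function. Some classical iso
  $\hat g:a\iso a\otimes b$ computes $x\mapsto\tup{x,g(x)}$. If $g$ is
  a bijection, some classical iso of type $a\iso b$ computes $g$, and
  its inverse computes $g^{-1}$.
\end{lemma}

\begin{proof}
  We first build $\hat g$ for $g:\N^k\to\N$ with $k\geq1$. The total
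  computable functions are generated from projections, addition,
  multiplication and the function $K_<$, equal to $0$ if $x<y$ and to
  $1$ otherwise, by composition and by those minimizations whose
  result is total~\cite[Ch.~6]{shoenfield}. Nullary functions can be
  avoided with dummy arguments.

  The iso $\mathtt{add}=\mathtt{iter}\ \suc$ computes
  $\tup{x,y}\mapsto\tup{x,y+x}$, and $\mathtt{iter}\ \mathtt{add}$
  computes $\tup{x,y,z}\mapsto\tup{x,y,z+xy}$. Together with $\fresh$,
  they give projections, sums and products. To add $K_<(x,y)$ to $z$,
  use a recursive table with patterns $\tup{0,0,z}$, $\tup{x+1,0,z}$,
  $\tup{0,y+1,z}$ and $\tup{x+1,y+1,z}$ on both sides. The first two
  clauses apply $\suc$ to $z$, the third does nothing, and the fourth
  recurses on $\tup{x,y,z}$. For a composition
  $g_0(g_1,\ldots,g_r)$, run $\hat g_1,\ldots,\hat g_r,\hat g_0$, and
  erase the intermediate results with
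  $\hat g_r^{-1},\ldots,\hat g_1^{-1}$. For minimization, consider
  \[
    \mu f.\left\{\begin{array}{r@{~}c@{~}l}
      \tup{x,n,0}&\iso&\tup{x,n,0}\\
      \tup{x,n,z+1}&\iso&\lett{z}{\suc\,z}
         \lett{\tup{x,n}}{\hat g^{-1}\tup{x,n,z}}\\
      &&\lett{n}{\suc\,n}\lett{\tup{x,n,m}}{f\tup{x,n}}\\
      &&\lett{n}{\suc^{-1}n}\tup{x,n,m+1}
    \end{array}\right\}\circ\hat g,
  \]
  where $\mu f$ binds the whole composite. If $m$ is least with
  $g(x,n+m)=0$, this iso sends $\tup{x,n}$ to $\tup{x,n,m}$, by
  induction on $m$. It remains to create $n=0$ with $\fresh$ and to
  remove it with $\fresh^{-1}$.

  A computable bijection $g:\N^k\to\N^l$ is now obtained by computing
  the components of $g(x)$ next to $x$, and then erasing those of
  $x=g^{-1}(g(x))$.

  To conclude, it suffices to find for each infinite type $a$ a
  classical iso computing a bijection $a\cong\N$, since both claims can
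  be transported along it. We use induction on $a$. We have
  $\one\oplus\N\cong\N$ and $\N\otimes\N\cong\N$, and so
  $\N\oplus\N\cong\N\oplus(\N\otimes\N)\cong(\one\oplus\N)\otimes\N\cong\N$.
  As finite types are isomorphic to sums of copies of $\one$, this
  handles sums and products. For $[a]$, we already have
  $a\otimes\N\cong\N$. After composing with a computable permutation,
  we get such a bijection $\kappa$ with $\kappa\tup{h,n}\geq n$. Then
  \[
    \mu f.\{\,[]\iso0\mid h:t\iso\lett{n}{f\,t}\lett{m}{\kappa\tup{h,n}}m+1\}
  \]
  is total and injective, and it reaches every number by strong
  induction.
\end{proof}

\section{Modeling Total Isos as Isometries}

Without structural recursion, the input space has no evident
decomposition on which to run an induction. We use instead the depth
of the nested calls.

Suppose that $M$ assigns a bounded operator
$M(\omega'):\denot{a'}\to\denot{b'}$ to every closed iso
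$\omega':a'\iso b'$, and let $\omega$ be the closed
table~\eqref{eq:table}. Write $\denot\Delta$ for the tensor product of
the spaces of the variables in $\Delta$. Matching identifies
$\denot a$ with $\bigoplus_i\denot{\Delta_i}$ and $\denot b$ with
$\bigoplus_k\denot{\Gamma_k}$. On these sums, the block matrices
$A=(\alpha_{ji}\cdot1)$ and $B=(\beta_{kj}\cdot1)$ are unitary. We put
\begin{equation}\label{eq:tab}
  \Tab_M(\omega)=B\,\big(M(L_1)\oplus\cdots\oplus M(L_n)\big)\,A.
\end{equation}
Here $M(L_j):\denot{\Delta_j}\to\denot{\Gamma_j}$ is the product, over
the steps $\mathtt{let}~p=\omega'\,p'$ of $L_j$, of the operators
$M(\omega')\otimes1$ acting on the variables of $p'$.

Formula~\eqref{eq:tab} also makes sense for operators
$M(\omega'):\denot{a'}\otimes\K\to\denot{b'}\otimes\K$, where $\K$ is
an auxiliary Hilbert space shared by all the steps. Given $\K$ and
bounded operators $O_{a,b}:\denot a\otimes\K\to\denot b\otimes\K$, we
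define the \emph{truncations} of a closed iso $\omega:a\iso b$ by
\[
  M_N(\omega)=\begin{cases}
    \Tab_{M_{N-1}}(\omega')&\text{if $N\geq1$ and $\omega$ reduces to the table $\omega'$,}\\
    O_{a,b}&\text{otherwise.}
  \end{cases}
\]
A terminating computation does not depend on the choice of $O$.

\begin{lemma}\label{lem:stable}
  Suppose that $\omega\,\psi\to^*\phi$, where $\psi$ and $\phi$ are
  linear combinations of closed values. For all large $N$ and all
  $\xi\in\K$, we have $M_N(\omega)(\psi\otimes\xi)=\phi\otimes\xi$.
\end{lemma}

\begin{proof}
  Define the depth of a pure term by $d(v)=d(\omega\,v)=0$ and
  $d(\lett{p}{t_1}t_2)=\max(d(t_1)+1,d(t_2))$. Let $t$ be a pure term
  of type $b$ with closed isos and with free variables $\Delta$. For
  $N\geq d(t)$, define
  $[t]_N:\denot\Delta\otimes\K\to\denot b\otimes\K$ by
  \begin{gather*}
    [v]_N(\sigma\otimes\xi)=\sigma(v)\otimes\xi,\qquad
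    [\omega\,v]_N=M_N(\omega)\,[v]_N,\\
    [\lett{p}{t_1}t_2]_N=[t_2]_N\,([t_1]_{N-1}\otimes1),
  \end{gather*}
  where substitutions $\sigma$ are viewed as basis vectors of
  $\denot\Delta$. Extend this linearly to terms. An induction on $t$
  gives $[\sigma(t)]_N\,\xi=[t]_N(\sigma\otimes\xi)$.

  If $t\to t'$ with $t$ pure and $N>d(t)$, then $[t]_N=[t']_N$. For
  the first reduction rule, this holds because $M_N$ is invariant
  under the reduction of isos. For the second, it is
  formula~\eqref{eq:tab}. For the third, it is the substitution
  identity. For the fourth, it is the induction hypothesis for $t_1$
  and $N-1$.

  Only finitely many pure terms occur in the reduction
  $\omega\,\psi\to^*\phi$. When $N$ exceeds all their depths, linearity
  gives $[\omega\,\psi]_N=[\phi]_N$.
\end{proof}

We write $Z_N(\omega)$ for the truncations with $\K=\Cx$ and $O=0$.
They describe a run in which calls nested too deeply are discarded. We
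say that $\omega$ \emph{converges} if, for each closed value $v$, the
sequence $Z_N(\omega)v$ tends in norm to a unit vector.

\begin{theorem}\label{th:sound}
  Let $\omega:a\iso b$ be a total iso.
  \begin{enumerate}
  \item The map $\denot\omega$ extends to an isometry
    $\denot a\to\denot b$.
  \item This isometry is unitary if and only if $\omega^{-1}$
    converges. This is the case when $\omega^{-1}$ is total, and then
    $\denot{\omega^{-1}}=\denot\omega^*$.
  \item If $a$ is finite, then $\denot\omega$ is unitary.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Take $\K=\ell^2(\N)$. All the spaces $\denot a\otimes\K$ are
  separable and infinite-dimensional, so we can choose every $O_{a,b}$
  unitary. By~\eqref{eq:tab} and induction, every $M_N(\omega)$ is
  unitary. Lemma~\ref{lem:stable} then gives
  $\|\denot\omega\psi\|=\|\psi\|$ for each finite combination $\psi$ of
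  values, and these are dense.

  (2) Put $V=\denot\omega$. By induction on $N$, for all closed isos
  $\omega'$ we have $\|Z_N(\omega')\|\le1$ and
  $Z_N(\omega'^{-1})=Z_N(\omega')^*$. By Lemma~\ref{lem:stable},
  $\scalprod{v}{Z_N(\omega^{-1})w}=\scalprod{Vv}{w}$ for large $N$. So
  $Z_N(\omega^{-1})w$ tends weakly to $V^*w$. Now $V$ is unitary if and
  only if $\|V^*w\|=1$ for all $w\in\base b$. Moreover, a sequence in
  the unit ball that tends weakly to a unit vector tends to it in
  norm. This proves the equivalence. If $\omega^{-1}$ is total, the
  sequence is eventually equal to $\denot{\omega^{-1}}w$, which is a
  unit vector by~(1).

  (3) Here $Z_N(\omega)=\denot\omega$ for large $N$. We show by
  induction on $N$ that any $Z_N(\omega')$ that is an isometry with
  finite-dimensional domain is unitary. Such an operator is not zero,
  so it has the form~\eqref{eq:tab}, and each $Z_{N-1}(L_j)$ is an
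  isometry. Since $Z_{N-1}(L_j)$ is a product of contractions, the
  factor applied first is an isometry, and is unitary by the induction
  hypothesis. The product of the other factors is then again an
  isometry with finite-dimensional domain. Repeating the argument
  shows that all the factors are unitary.
\end{proof}

\begin{example}\label{ex:walk}
  The inverse may converge without being total. Let $\mathtt h:\N\iso\N$
  act as the Hadamard gate on $\ket0,\ket1$ and fix the other numbers.
  The iso
  $\mu f.\,\mathtt h\circ\mathtt u^{-1}\circ(\id\oplus f)\circ\mathtt u$
  is strongly total, and its denotation satisfies
  $V^*=(1\oplus V^*)\denot{\mathtt h}$. Thus
  $V^*\ket0=\sum_n2^{-(n+1)/2}\ket n$, while
  $V^*\ket1=(\ket0-SV^*\ket0)/\sqrt2$ and $V^*\ket{n+1}=SV^*\ket n$ for
  $n\geq1$. These are unit vectors, so $V$ is unitary. They have
  infinite support, so no total iso denotes $V^*$.
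\end{example}

\section{From Effective Isometries to Isos}

Theorem~\ref{th:sound} settles the case of finite types. If $a$ is
finite, total isos of type $a\iso b$ denote exactly the unitaries
$\denot a\to\denot b$. If $a$ is infinite and $b$ is finite, there is no
total iso. We now turn to two infinite types. An iso contains finitely
many scalars and returns finite sums, which suggests the following
notion.

\begin{definition}
  An operator $V:\denot a\to\denot b$ is \emph{effective} if there are
  complex numbers $c_1,\ldots,c_k$ and an algorithm that, given
  $v\in\base a$, returns finitely many values $w$ and polynomials
  $P_w\in\Z[X_1,\ldots,X_k]$ such that
  $Vv=\sum_wP_w(c_1,\ldots,c_k)\,w$.
\end{definition}

The $c_i$ need not be computable numbers. Once they are fixed,
equality in $\Z[c_1,\ldots,c_k]$ is decidable: the ideal of rational
polynomials vanishing at $(c_1,\ldots,c_k)$ has a finite Gr\"obner
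basis~\cite{clo}, which can be built into an algorithm. In
particular, we can compute the support of $Vv$.

Every complex number is a finite sum of numbers of modulus one. Given
finitely many effective operators, we may therefore assume that their
entries are computed in a ring
\[
  R=\Z\big[\tfrac1{\sqrt2},\zeta_1^{\pm1},\ldots,\zeta_m^{\pm1}\big],
  \qquad|\zeta_1|=\cdots=|\zeta_m|=1.
\]
We fix such a ring for this section.

\subsection{Preparing States Exactly}

The first difficulty is that the finitely many scalars of one iso must
produce infinitely many columns without error. A \emph{gate} is one of
the following operators on $\ell^2(\N)$, where $i\ne j$:
\begin{itemize}
\item the exchange $X_{ij}$ of $\ket i$ and $\ket j$;
\item the operator $H_{ij}$ sending $\ket i$ to
  $(\ket i+\ket j)/\sqrt2$ and $\ket j$ to $(\ket i-\ket j)/\sqrt2$;
\item the multiplication of $\ket i$ by $-1$ or by some $\zeta_l^{\pm1}$.
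\end{itemize}
Each gate fixes the other basis vectors. A \emph{circuit} $G$ is a
finite list of gates, and $\supp(G)$ is the set of indices that it
mentions. We also write $G$ for its operator. Its entries lie in $R$,
and its inverse is a circuit.

For $R=\Z[1/\sqrt2,i]$, exact synthesis is due to Giles and
Selinger~\cite{gs}. To treat all our rings, we combine linear
combinations of unitaries~\cite{cw} with amplitude
amplification~\cite{bhmt}. Aiming at amplitude $1/2$ before a last
round of amplification is a known device~\cite{mz}, and it is carried
out with dyadic arithmetic for factoring in~\cite{factoring}.

\begin{lemma}\label{lem:prep}
  From a finitely supported unit vector $\phi$ with entries in $R$,
  one can compute a circuit $G$ with $G\ket0=\phi$.
\end{lemma}

\begin{proof}
  Let $\phi$ be supported in $\{0,\ldots,d-1\}$, and let $\Pi$ be the
  projection on these coordinates. Call a vector \emph{reachable} if it
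  is $\Pi G\ket0$ for some circuit $G$. The vectors $0$, $\lambda\ket i$
  and $\lambda\ket i/\sqrt2$ are reachable, for $i<d$ and $\lambda$ a
  monomial in the $\zeta_l^{\pm1}$. The opposite of a reachable vector
  is reachable.

  The average of two reachable vectors is reachable. Indeed, let their
  circuits $G_0$ and $G_1$ be supported below $n$, with $n\geq d$. Apply
  $H_{0n}$, then $G_0$, then $G_1$ with all its indices increased by
  $n$, and finally $H_{i,n+i}$ for all $i<d$. By repeated averaging,
  \begin{quote}
    $(*)$ if the $\chi_l$ are reachable and the $\lambda_l$ are
    finitely many dyadic rationals with $\sum_l|\lambda_l|\le1$, then
    $\sum_l\lambda_l\chi_l$ is reachable.
  \end{quote}
  Since $\phi$ is a dyadic combination of the vectors listed above,
  $2^{-k}\phi$ is reachable for some $k\geq1$.

  Suppose now that $\gamma=G\ket0$ and $\Pi\gamma=s\phi$, with $s$ real.
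  The operators $Z=1-2\ket0\bra0$ and $1-2\Pi$ are circuits, and
  \[
    GZG^{-1}(1-2\Pi)GZ\ket0=(2\gamma\gamma^*-1)(1-2\Pi)\gamma
    =(1-4s^2)\gamma+2\Pi\gamma.
  \]
  So $(3s-4s^3)\phi$ is reachable. If $s=2^{-k}\le1/4$, then
  $0\le\frac14-3s^2\le\frac14$, and the identity
  \[
    2s=\tfrac34\,(3s-4s^3)-\big(\tfrac14-3s^2\big)\,s
  \]
  shows with $(*)$ that $2s\phi$ is reachable. We can thus double $s$
  until $s=1/2$. Then $3s-4s^3=1$, so $\Pi G\ket0=\phi$ for some circuit
  $G$. As $\phi$ is a unit vector, $G\ket0=\phi$. Every step is
  effective.
\end{proof}

\subsection{Running Circuits}

Call an operator \emph{definable} if it is $\denot\omega$ for an iso
such that $\omega$ and $\omega^{-1}$ are both strongly total.
Definable operators are closed under products, adjoints and binary
direct sums. By Lemma~\ref{lem:classical}, they include the computable
bijections between infinite types. This lets us replace any infinite
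type by $\N$.

\begin{lemma}\label{lem:run}
  Let $(G_n)_{n\in\N}$ be a computable sequence of circuits.
  \begin{enumerate}
  \item The operator $\ket n\ket x\mapsto\ket n\,G_n\ket x$ is definable,
    by an iso whose tree on input $\tup{n,x}$ only has leaves of the
    form $\tup{n,y}$.
  \item If $G_y=G_x$ whenever $y\in\supp(G_x)$, then
    $\ket x\mapsto G_x\ket x$ is definable.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Number the gates effectively by $\N$, so that circuits are values of
  type $[\N]$. The operator $\ket g\ket x\mapsto\ket g\,g\ket x$ is a
  direct sum of blocks of finitely many kinds: exchanges, Hadamard
  matrices, each of the phases, and the scalar $1$ for the pairs $(g,x)$
  such that $g$ does not mention $x$. Each kind occurs infinitely
  often. Let $W$ be the direct sum of one block of each kind, written
  as a table on a finite type $c$. Sending the $n$-th block of each
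  kind to its place in $\{n\}\times\base c$ is a computable bijection
  $\pi:\N\otimes\N\to\N\otimes c$. So the operator is defined by
  $\mathtt{gate}=\pi^{-1}\circ(\id\otimes W)\circ\pi$. Put
  \[
    \mathtt{run}=\mu f.\left\{\begin{array}{r@{~}c@{~}l}
      \tup{[],x}&\iso&\tup{[],x}\\
      \tup{g:G,x}&\iso&\lett{\tup{g,y}}{\mathtt{gate}\tup{g,x}}\\
      &&\lett{\tup{G,z}}{f\tup{G,y}}\tup{g:G,z}
    \end{array}\right\}.
  \]
  By induction on $G$, the term $\mathtt{run}\tup{G,x}$ applies the
  circuit $G$ to $\ket x$. The same induction shows that the trees of
  $\mathtt{run}\tup{G,x}$ and $\mathtt{run}^{-1}\tup{G,x}$ are finite,
  and that each leaf is a pair $\tup{G,y}$ with $y=x$ or $y\in\supp(G)$.

  In both cases of the lemma, we compute the circuit with the iso
  $\hat G$ of Lemma~\ref{lem:classical}, apply $\mathtt{run}$, and erase
  the circuit with $\hat G^{-1}$. The erasure terminates on every leaf:
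  in case (1) the number $n$ is unchanged, and in case (2) we have
  $G_y=G_x$. The inverse iso has the same shape with
  $\mathtt{run}^{-1}$ in the middle, so it is strongly total as well.
\end{proof}

\subsection{Characterizing Total Isos}

The second difficulty is to get rid of the input. Bennett's method
would use the adjoint, which may not be effective
(Example~\ref{ex:walk}). We eliminate one column at a time instead, as
in Householder's triangularization~\cite{householder}.

\begin{theorem}\label{th:isom}
  Let $a$ and $b$ be infinite types. For a bounded operator
  $V:\denot a\to\denot b$, the following are equivalent.
  \begin{enumerate}
  \item $V=\denot\omega$ for a strongly total iso $\omega$.
  \item $V=\denot\omega$ for a total iso $\omega$.
  \item $V$ is an effective isometry.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Clearly (1) implies (2). Under (2), $V$ is an isometry by
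  Theorem~\ref{th:sound}. Let $c_1,\ldots,c_k$ be the scalars that occur
  in $\omega$. All the coefficients in the reduction of $\omega\,v$ lie
  in $\Z[c_1,\ldots,c_k]$, where equality is decidable. The reduction
  can thus be simulated, with its cancellations, and (3) follows.

  Assume (3), with $a=b=\N$. Put $V_0=V$. Given the isometry $V_n$, let
  $G_n$ be the circuit with $G_n\ket0=V_n\ket0$ provided by
  Lemma~\ref{lem:prep}. The isometry $G_n^{-1}V_n$ fixes $\ket0$, so it
  maps $\ket0^\perp$ into itself. Hence $V_{n+1}=S^*G_n^{-1}V_nS$ is an
  isometry, and
  \begin{equation}\label{eq:qr}
    V_n\ket0=G_n\ket0,\qquad V_n\ket{x+1}=G_n\,S\,V_{n+1}\ket x.
  \end{equation}
  The columns of $V_{n+1}$ are finite, have entries in $R$, and are
  computed from those of $V_n$. So the sequence $(G_n)$ is computable.
  Let $\gamma$ be the corresponding iso of Lemma~\ref{lem:run}(1), and
  put
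  \[
    \mathtt{qr}=\mu f.\ \gamma\circ\left\{\begin{array}{r@{~}c@{~}l}
      \tup{n,0}&\iso&\tup{n,0}\\
      \tup{n,x+1}&\iso&\lett{n}{\suc\,n}\\
      &&\lett{\tup{n,y}}{f\tup{n,x}}\\
      &&\lett{n}{\suc^{-1}n}\tup{n,y+1}
    \end{array}\right\}.
  \]
  We claim that the tree of $\mathtt{qr}\tup{n,x}$ is finite, that all
  its leaves have first component $n$, and that their weighted sum is
  $\ket n\,V_n\ket x$. We use induction on $x$, for all $n$ at once. The
  case $x=0$ is the first equation of~\eqref{eq:qr}. For $x+1$, every
  leaf of the recursive call has first component $n+1$, so $\suc^{-1}$
  terminates on it. The table therefore returns
  $\ket n\,SV_{n+1}\ket x$, and the second equation of~\eqref{eq:qr}
  gives the claim.

  Finally, create $n=0$ with $\fresh$, apply $\mathtt{qr}$, and remove
  $n$ with $\fresh^{-1}$. This iso is strongly total and denotes $V$.
\end{proof}

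\subsection{Characterizing Isos with a Total Inverse}

The inverse of $\mathtt{qr}$ applies a circuit before it inspects its
argument, and we have no bound on its depth of recursion. Termination
in both directions calls for another construction. We start with
infinite products of reflections.

\begin{lemma}\label{lem:refl}
  Let $(\phi_n)_{n\in\N}$ be a computable orthonormal sequence of
  finitely supported vectors of $\ell^2(\N)$, with entries in $R$.
  Suppose that there is a computable function $\nu$ such that
  $x\in\supp(\phi_n)$ implies $n<\nu(x)$. Then
  $1-2\sum_n\phi_n\phi_n^*$ is definable.
\end{lemma}

\begin{proof}
  If $G\ket0=\phi_n$, then $C_n=G(1-2\ket0\bra0)G^{-1}$ is a circuit for
  $1-2\phi_n\phi_n^*$. Its operator does not change if we rename its
  indices by a permutation fixing $\supp(\phi_n)$ pointwise. We can
  thus assume that its indices outside $\supp(\phi_n)$ are at least
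  $n$. After replacing $\nu(x)$ with $\max(\nu(x),x+1)$, we have
  $n<\nu(x)$ whenever $x\in\supp(C_n)$.

  Compute $0=n_0<n_1<\cdots$ such that $n_{k+2}\geq\nu(x)$ for all
  $x\in\supp(C_n)$ with $n<n_{k+1}$. Let $D_k$ be the concatenation of
  the $C_n$ with $n_k\le n<n_{k+1}$. Then $D_k$ and $D_l$ have disjoint
  supports when $l\geq k+2$.

  Put $G_x=D_k$ if $x\in\supp(D_k)$ for some even $k$, and let $G_x$ be
  empty otherwise. This is computable, since only the indices
  $k<\nu(x)$ need to be examined. By Lemma~\ref{lem:run}(2), the
  operator $1-2\sum\phi_n\phi_n^*$ is definable, where the sum ranges
  over the intervals $n_k\le n<n_{k+1}$ with $k$ even. The same holds
  for $k$ odd. By orthogonality, the product of these two operators is
  the required one.
\end{proof}

These reflections yield $U\oplus U^*$, by a direct-sum version of an
argument of Arrighi, Nesme and Werner~\cite{anw}. To remove the summand
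$U^*$, we follow the plan of Kuiper's proof that the unitary group of
$\ell^2$ is contractible~\cite{kuiper}: split off an infinite identity
block, and use it for an infinite cancellation.

\begin{theorem}\label{th:unit}
  Let $a$ and $b$ be infinite types. For a bounded operator
  $U:\denot a\to\denot b$, the following are equivalent.
  \begin{enumerate}
  \item $U=\denot\omega$, where $\omega$ and $\omega^{-1}$ are strongly total.
  \item $U=\denot\omega$, where $\omega$ and $\omega^{-1}$ are total.
  \item $U$ is unitary, and both $U$ and $U^*$ are effective.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Condition (1) implies (2), which implies (3) by
  Theorems~\ref{th:sound} and~\ref{th:isom}. We show in three steps
  that every $U$ on $\ell^2(\N)$ satisfying (3) is definable.

  \emph{The operator $U\oplus U^*$ is definable.} In
  $\denot{\N\oplus\N}$, consider the orthonormal vectors
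  $\phi_n=(\ket n,-U\ket n)/\sqrt2$. The coordinate $\inl x$ occurs only
  in $\phi_x$. The coordinate $\inr x$ occurs in $\phi_n$ only for
  $n\in\supp(U^*\ket x)$, a finite set that we can compute. So
  Lemma~\ref{lem:refl} applies, and
  \[
    1-2\sum_n\phi_n\phi_n^*=\begin{pmatrix}0&U^*\\U&0\end{pmatrix}
  \]
  is definable. We compose it with the exchange of the two summands.

  \emph{The operator $U\oplus1$ on $\denot{\N\oplus\N}$ is definable.}
  The sum $U\oplus U\oplus\cdots$ on $\denot{\N\otimes\N}$ also
  satisfies (3). We apply the first step to it and rearrange the
  summands. This shows that the first of the operators
  \[
    U\oplus U^*\oplus U\oplus U^*\oplus\cdots,\qquad
    1\oplus U\oplus U^*\oplus U\oplus\cdots
  \]
  is definable, and so is the second, by a direct sum with $\id$. Their
  product is $U\oplus1\oplus1\oplus\cdots$, which is conjugate to
  $U\oplus1$ by a computable bijection.

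  \emph{The operator $U$ is definable.} Since the rows of $U$ are
  finite, all but finitely many columns vanish on any given finite set.
  We can therefore compute a sequence $x_0<y_0<x_1<y_1<\cdots$ such that
  the support of $U\ket{x_n}$ lies strictly between $y_{n-1}$ and $y_n$,
  where $y_{-1}=-1$. The unit vectors
  $\phi_n=(U\ket{x_n}-\ket{y_n})/\sqrt2$ have disjoint supports, and
  $\min\supp(\phi_n)\geq n$. By Lemma~\ref{lem:refl},
  $J=1-2\sum_n\phi_n\phi_n^*$ is definable. It sends $U\ket{x_n}$ to
  $\ket{y_n}$.

  Let $\pi$ be the computable permutation exchanging $x_n$ and $y_n$ for
  all $n$. The unitary $\pi JU$ satisfies (3) and fixes every
  $\ket{x_n}$. The set of the $x_n$ is decidable and infinite, and its
  complement is infinite. Hence $\pi JU$ is conjugate, by a computable
  bijection $\N\to\N\oplus\N$, to an operator $U'\oplus1$ where $U'$
  satisfies (3). It is definable by the second step, and so is
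  $U=J\pi(\pi JU)$.
\end{proof}

The isos built in these two proofs only contain the scalars $\pm1$,
$\pm1/\sqrt2$ and $\zeta_l^{\pm1}$. In particular, the two
characterizations remain valid when the scalars of isos and the entries
of operators are both restricted to the ring $R$.

\section{Isos without Termination}

One would like to extend $\denot-$ to all isos, for instance by letting
divergent branches lose norm. The following definition lists minimal
requirements. It asks for no least fixpoint, no compatibility with
adjoints, no uniform bound on norms, and no interpretation of
higher-order types.

\begin{definition}
  A \emph{Hilbert model} assigns a bounded operator
  $M(\omega):\denot a\to\denot b$ to each closed iso $\omega:a\iso b$, in
  such a way that $M(\omega)=M(\omega')$ when $\omega\to\omega'$, and
  $M(\omega)=\Tab_M(\omega)$ when $\omega$ is a table.
\end{definition}

We shall write a fixpoint whose equation has no solution. The equation
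has the form $y_n=1-\epsilon_n(1-h(y_{n+1}))$, where $h(y)$ tends to $1$
as $y$ tends to $1$, but $h(1)=0$. For small enough $\epsilon_n$, it
forces $y_0$ to be arbitrarily close to $1$ and yet different from $1$.

\subsection{A Discontinuous Function}

The function $h$ distinguishes $1$ from nearby numbers by a long
sequence of weak tests with small total loss. This idea is borrowed
from interaction-free measurement~\cite{kwiat}. Let $\disc$ be the
closed unit disc, and put
\[
  P(z)=\tfrac19(z^3+2z^2+8z-2),\qquad Q(z)=\tfrac{\sqrt2}9(1-z)(1-z^2).
\]
Expanding shows that $|P|^2+|Q|^2=1$ on the unit circle. By the maximum
principle, $P$ maps $\disc$ into itself, and $|P(z)|<1$ on $\disc$
unless $z=\pm1$. Moreover $P(\pm1)=\pm1$, $P'(1)=5/3$, $P'(-1)=7/9$, and
$|P'|\le5/3$ on $\disc$.

Call an angle \emph{exact} if it is an integer multiple of
$\arccos(3/5)$. Its sine and cosine lie in $\Z[1/5]$. Since $(3+4i)/5$
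is not a root of unity, exact angles are dense modulo $2\pi$. By
search, we compute exact angles $\theta_k$ such that
$p_k=\sin^2\theta_k$ satisfies $\frac1{k+3}<p_k<\frac1{k+2}$. For
$y\in\disc$, define $z_0=y$, $z_{k+1}=P(z_k)$, and
\begin{gather*}
  q_k=1-p_k(1-z_k),\qquad r_k=(z_k-1)\sin\theta_k\cos\theta_k,\\
  \pi_k=q_0\cdots q_{k-1},\qquad h(y)=\sum_{k\geq0}(\pi_kr_k)^2.
\end{gather*}

\begin{lemma}\label{lem:h}
  The series converges absolutely on $\disc$, and:
  \begin{enumerate}
  \item $|h(y)|\le1$, and $h(y)\ne1$ if $y\ne-1$;
  \item there is a computable function $\tau$ on positive integers such
    that $0<|1-y|\le1/\tau(m)$ implies $|1-h(y)|\le1/m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A direct calculation gives $|q_k|^2+|r_k|^2=1-p_k(1-|z_k|^2)$ and
  $q_k^2+r_k^2=1-p_k(1-z_k^2)$. Hence $|\pi_k|\le1$ and
  \begin{align}
    |\pi_k|^2-|\pi_{k+1}|^2&=|\pi_kr_k|^2+|\pi_k|^2p_k(1-|z_k|^2),\label{eq:abs}\\
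    \pi_k^2-\pi_{k+1}^2&=(\pi_kr_k)^2+\pi_k^2\,p_k(1-z_k^2).\label{eq:bil}
  \end{align}
  Summing~\eqref{eq:abs}, we get
  $\sum_k|\pi_kr_k|^2\le1-|q_0|^2p_1(1-|z_1|^2)\le1$. We have $q_0\ne0$
  because $p_0<1/2$. If $y\ne\pm1$ then $|z_1|<1$, so $|h(y)|<1$. If
  $y=1$ then all the $r_k$ vanish, so $h(1)=0$. This proves (1).

  For (2), choose $0<\rho<1$ such that
  \begin{align*}
    |P(z)-1|&\geq\tfrac32|z-1|&&\text{when }|z-1|<\rho,\\
    |P(z)+1|&\le\tfrac89|z+1|&&\text{when }|z+1|<\rho.
  \end{align*}
  The iterates $P^{\circ k}$ are uniformly bounded on the open disc, and
  tend to $-1$ on a non-empty open subset of it. By Vitali's theorem,
  they tend to $-1$ on the whole open disc. The points of the circle
  other than $\pm1$ enter the open disc in one step. So $z_k\to-1$ for
  every $y\ne1$.

  The open sets $\{z:|P^{\circ k}(z)+1|<\rho\}$ increase with $k$ and
  cover the compact set $\{z\in\disc:|z-1|\geq\rho\}$. One of them, of
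  index $k_0$, contains this set. The orbit of any $y\ne1$ thus has
  three parts. In the first, possibly empty, it stays within $\rho$ of
  $1$, and the sum of the $|1-z_k|$ is at most $3\rho$. The second part
  has $k_0$ terms. In the third, the sum of the $|1+z_k|$ is at most
  $9\rho$. Consequently
  \[
    \sum_{k\geq0}|1-z_k^2|\le C,\qquad\text{where }C=2k_0+24
    \text{ does not depend on }y.
  \]

  Let $y\ne1$. For large $k$, we have
  $|q_k|\le1-2p_k+p_k|1+z_k|\le1-p_k$. As $\sum_kp_k$ diverges,
  $\pi_k\to0$. We now sum~\eqref{eq:bil}, and use
  $|1-z_k|\le2^k|1-y|$. For every integer $K\geq1$, this gives
  \[
    |1-h(y)|\le\sum_{k\geq0}p_k|1-z_k^2|
    \le\sum_{k<K}|1-z_k|+\frac CK\le2^K|1-y|+\frac CK.
  \]
  Take $K=2Cm$ and $\tau(m)=2m\cdot2^{2Cm}$.
\end{proof}

\subsection{A Fixpoint without a Solution}

We now program $h$. Every fixpoint in the program is chosen so that its
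unfolding equation determines its operator.

\begin{lemma}\label{lem:Phi}
  Let $(\eta_n)$ be a computable sequence of exact angles, and let
  $\epsilon_n=\sin^2\eta_n$. There is an iso $\Phi:\N\iso\N$, with one
  free variable $f:\N\iso\N$, that has the following property. Let $M$
  be a Hilbert model, let $\omega_0:\N\iso\N$ be closed, and put
  $y_n=\bra nM(\omega_0)\ket n$. Then $|y_n|\le1$ and
  \[
    M(\Phi[\omega_0/f])\,\ket n=\big(1-\epsilon_n(1-h(y_{n+1}))\big)\ket n
    \qquad\text{for all }n.
  \]
\end{lemma}

\begin{proof}
  The isos below do not depend on $M$ or on $\omega_0$. By the
  \emph{operator} of an iso, we mean its image under $M$ after
  $\omega_0$ has been substituted for $f$.

  \emph{Basic operators.} By~\eqref{eq:tab}, $M$ preserves $\circ$,
  $\oplus$ and $\otimes$. The proof of Lemma~\ref{lem:stable} applies
  with $\K=\Cx$ and $M_N=M$ for all $N$, so $M(\omega)=\denot\omega$ for
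  every total $\omega$. The unfolding equation of
  $T=M(\mathtt{in}_c^{-1})$ reads
  \[
    T(\inl0)=\ket0,\qquad T(\inl(n+1))=S\,T(\inl n),\qquad
    T(\inr x)=S\,T(\inr x).
  \]
  As $S$ fixes no non-zero vector, $T$ is the projection on the first
  summand. It follows that $M(\suc^{-1})=S^*$ and
  $M(\fresh^{-1})=1\otimes\bra0$. For any infinite type $a$, transport
  along a bijection $a\cong\N$ gives isos $\mathtt{left}:a\iso a\oplus a$
  and $\mathtt{proj}:a\oplus a\iso a$ whose operators are the first
  injection and the first projection.

  \emph{Taking the diagonal.} Let $\delta$ compute a permutation of
  $\N\otimes\N$ with $\delta\tup{n,0}=\tup{n,n}$. The operator of
  \[
    \mathtt{diag}=\fresh^{-1}\circ\delta^{-1}\circ(f\otimes\id)\circ\delta\circ\fresh
  \]
  is $\ket n\mapsto y_n\ket n$. By induction on $k$, the operator of
  $\mathtt{iter}\ \mathtt{diag}$ multiplies $\ket k\ket n$ by $y_n^k$. It
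  is bounded, so $|y_n|\le1$.

  \emph{Applying $P$.} We use the factorization behind generalized
  quantum signal processing~\cite{mw}. Put $D(z)=\mathrm{diag}(1,z)$.
  There are $2\times2$ unitaries $U_i$ with
  \[
    \begin{pmatrix}P(z)\\Q(z)\end{pmatrix}
    =U_3\,D(z)\,U_2\,D(z)\,U_1\,D(z)\,U_0\begin{pmatrix}1\\0\end{pmatrix}.
  \]
  Indeed, suppose that $c(z)=\sum_{i\le d}c_iz^i$, with $c_i\in\Cx^2$ and
  $d\geq1$, has norm $1$ on the circle. The coefficient of $z^d$ in
  $\|c(z)\|^2$ gives $\scalprod{c_0}{c_d}=0$. Choose a unitary $U_d$ such
  that $U_d^*c_0$ lies on the first axis and $U_d^*c_d$ on the second.
  Then $D(z)^{-1}U_d^*c(z)$ is a polynomial of degree less than $d$ and
  of norm $1$ on the circle, and we iterate. Each $U_i$ is a table on
  $a\oplus a$. For $g:a\iso a$, write $g'=\id\oplus g$ and
  \[
    \mathtt{poly}(g)=\mathtt{proj}\circ U_3\circ g'\circ U_2\circ g'
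    \circ U_1\circ g'\circ U_0\circ\mathtt{left}.
  \]
  If the operator of $g$ is $G$, that of $\mathtt{poly}(g)$ is $P(G)$.
  Now put
  \[
    \mathtt{orbit}=\mu g.\left\{\begin{array}{r@{~\iso~}l}
      \tup{0,n}&\lett{n}{\mathtt{diag}\,n}\tup{0,n}\\
      \tup{k+1,n}&\lett{\tup{k,n}}{\mathtt{poly}(g)\tup{k,n}}\tup{k+1,n}
    \end{array}\right\}.
  \]
  By induction on $k$, the basis vector $\ket{k,n}$ is an eigenvector of
  the operator of $\mathtt{orbit}$, with eigenvalue $P^{\circ k}(y_n)$.

  \emph{Weak tests.} Let $(\vartheta_x)_{x\in\base a}$ be a computable
  family of exact angles. By Theorem~\ref{th:unit}, there is a total iso
  $\mathtt{rot}$ on $a\oplus a$, with total inverse, that rotates each
  plane $(\inl x,\inr x)$ by $\vartheta_x$. Put
  $\mathtt{test}_\vartheta(g)=\mathtt{rot}^{-1}\circ(\id\oplus g)\circ\mathtt{rot}$.
  If the operator of $g$ multiplies $x$ by $z$, that of
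  $\mathtt{test}_\vartheta(g)$ acts on the plane of $x$ by the matrix
  \begin{equation}\label{eq:test}
    \begin{pmatrix}1-s^2(1-z)&sc\,(z-1)\\sc\,(z-1)&s^2+c^2z\end{pmatrix},
    \qquad s=\sin\vartheta_x,\quad c=\cos\vartheta_x.
  \end{equation}
  Take $a=\N\otimes\N$, $\vartheta_{\tup{k,n}}=\theta_k$ and
  $\mathtt w=\mathtt{test}_\vartheta(\mathtt{orbit})$. On the plane of
  $\tup{k,n}$, the first row and the first column of the matrix are both
  $(q_k,r_k)$, evaluated at $y=y_n$.

  \emph{Summing the series.} Define
  \begin{align*}
    \mathtt j&=\{\inl\tup{j,x}\iso\tup{j+1,x}\mid\inr x\iso\tup{0,x}\},\\
    \mathtt{fwd}&=\mu g.\ \mathtt j\circ\big((g\circ(\suc\otimes\id))\oplus\id\big)
       \circ\mathtt w\circ\mathtt{left},\\
    \mathtt{bwd}&=\mu g.\ \mathtt{proj}\circ\mathtt w\circ
       \big(((\suc^{-1}\otimes\id)\circ g)\oplus\id\big)\circ\mathtt j^{-1},
  \end{align*}
  so that $\mathtt{fwd}:a\iso\N\otimes a$ and
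  $\mathtt{bwd}:\N\otimes a\iso a$. Let $F$ and $F'$ be their operators.
  Let $\mathbf q$ and $\mathbf r$ multiply $\ket{k,n}$ by $q_k$ and
  $r_k$, evaluated at $y_n$. The unfolding equations are
  \begin{gather*}
    F\ket{k,n}=r_k\ket0\ket{k,n}+q_k\,(S\otimes1)F\ket{k+1,n},\\
    F'(\ket0\otimes\chi)=\mathbf r\,\chi,\qquad
    F'(\ket{j+1}\otimes\chi)=\mathbf q\,(S^*\otimes1)F'(\ket j\otimes\chi).
  \end{gather*}
  By induction on $j$, the component of $F\ket{k,n}$ along $\ket j$ is
  \[
    q_k\cdots q_{k+j-1}r_{k+j}\,\ket j\ket{k+j,n},
  \]
  and $F'$ sends $\ket j\ket{k+j,n}$ to
  $q_k\cdots q_{k+j-1}r_{k+j}\ket{k,n}$. Since $F'$ is continuous,
  $F'F\ket{0,n}=h(y_n)\ket{0,n}$.

  Let $\Psi:\N\iso\N$ apply $\suc$ to $n$, create $k=0$ with $\fresh$,
  apply $\mathtt{bwd}\circ\mathtt{fwd}$, remove $k$ with $\fresh^{-1}$,
  and apply $\suc^{-1}$. Its operator is
  $\ket n\mapsto h(y_{n+1})\ket n$. By~\eqref{eq:test}, the iso
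  $\Phi=\mathtt{proj}\circ\mathtt{test}_\eta(\Psi)\circ\mathtt{left}$ is
  as required.
\end{proof}

\begin{theorem}\label{th:nogo}
  The language with unrestricted fixpoints has no Hilbert model.
\end{theorem}

\begin{proof}
  Let $\tau$ be as in Lemma~\ref{lem:h}. Compute exact angles $\eta_n$
  such that $\epsilon_n=\sin^2\eta_n$ satisfies
  $0<2\epsilon_n\le1/\tau^{\circ n}(n+1)$, and let $\Phi$ be given by
  Lemma~\ref{lem:Phi}. Suppose that $M$ is a Hilbert model, and take
  $\omega_0=\mu f.\Phi$. Since $\omega_0\to\Phi[\omega_0/f]$, the diagonal
  entries $y_n\in\disc$ of $M(\omega_0)$ satisfy
  \begin{equation}\label{eq:chain}
    1-y_n=\epsilon_n\,(1-h(y_{n+1})).
  \end{equation}
  Thus $|1-y_n|\le2\epsilon_n\le1$, and no $y_n$ equals $-1$. By
  Lemma~\ref{lem:h}(1) and~\eqref{eq:chain}, no $y_n$ equals $1$.

  Lemma~\ref{lem:h}(2) and~\eqref{eq:chain} now show that
  $|1-y_{n+1}|\le1/\tau(m)$ implies $|1-y_n|\le1/m$. We start from
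  $|1-y_N|\le1/\tau^{\circ N}(N+1)$ and apply this implication $N$
  times. We get $|1-y_0|\le1/(N+1)$ for every $N$. So $y_0=1$, a
  contradiction.
\end{proof}

\section{Conclusion}

For symmetric pattern-matching, the preservation of norms comes from
the typing of clauses and from termination, whatever the recursion
scheme. Between infinite types, the only further constraint on the
operators is effectivity. Thus a termination criterion of any kind is
enough to guarantee isometry, and no extension of the language can
denote more isometries as long as it computes finite sums from finitely
many scalars. Our constructions come with no complexity bound, in
contrast with the results of~\cite{hyrql,qtrs}. We also leave open the
characterization of the operators given by isos that converge without
terminating.

Theorem~\ref{th:nogo} shows that the obstacle to a model of the whole
language goes beyond the missing order structure: some fixpoint
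equations have no bounded solution at all. Holomorphic self-maps of
infinite-dimensional closed balls are known to lack fixed points in
general~\cite{hs}, and here the failure is realized by a well-typed
program. The theorem concerns the spaces $\ell^2(\base a)$ and the
usual reading of clauses. It does not apply to guarded
recursion~\cite{guarded}, to loops controlled by
measurements~\cite{bpp}, or to loops given by a
trace~\cite{andres,kadu}. A semantics of unrestricted quantum fixpoints
will have to give up one of the requirements of a Hilbert model, for
instance by changing the spaces that interpret types.

\end{document}
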